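\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Bb{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Kk{\mathcal K}
\newcommand\Oo{\mathcal O}
\newcommand\Tt{\mathcal T}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand{\go}{G^{(0)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\title[Steinberg algebras and groupoid $C^*$-algebras]{Steinberg algebras do not determine groupoid $C^*$-algebras}
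\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ample groupoid; Steinberg algebra; Isomorphism Conjecture; Morita equivalence; middle convolution}
\subjclass[2020]{16S88 (Primary); 16S34, 22A22, 46L05, 46L35 (Secondary)}

\begin{document}

\begin{abstract}
Let $G$ be a Hausdorff ample groupoid and let $A(G)$ be its complex Steinberg algebra. We show that
the algebra $A(G)$ does not determine $C^*(G)$, even up to Morita equivalence and even when $A(G)$
is unital and finitely presented. So the Isomorphism and Morita Equivalence Conjectures of Abrams
and Tomforde do not extend from graphs to groupoids. The examples come from two finitely presented
groups whose complex group algebras are Morita equivalent and whose full group $C^*$-algebras are
not. In the other direction, we prove that the ring $A(G)$ does determine $C^*(G)$ within a large
class of groupoids with simple classifiable $C^*$-algebras.
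\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The algebras of Leavitt \cite{Leavitt} and the $C^*$-algebras of Cuntz \cite{Cuntz} were discovered
independently, and they have the same presentations. The same is true, by design, of the Leavitt
path algebra $L_\CC(E)$ \cite{AAP} and the $C^*$-algebra $C^*(E)$ of a directed graph $E$. The two
theories have produced a long list of matching theorems, and it is natural to ask whether this is
because the algebra determines the $C^*$-algebra. If we remember the involution, then it does:
$C^*(E)$ is the enveloping $C^*$-algebra of $L_\CC(E)$. But the algebraic theory makes little use
of the involution. Abrams and Tomforde \cite{AT} conjectured that a ring isomorphism
$L_\CC(E) \cong L_\CC(F)$ forces $C^*(E) \cong C^*(F)$, and similarly for Morita equivalence. These
statements are known as the \emph{Isomorphism Conjecture} and the \emph{Morita Equivalence
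Conjecture}. Abrams and Tomforde verified them for acyclic graphs and for row-finite graphs with
simple algebras. Eilers, Restorff, Ruiz and S{\o}rensen later settled the case of graphs with
finitely many vertices \cite{ERRS}.

Steinberg \cite{Steinberg} and, independently, Clark, Farthing, Sims and Tomforde \cite{CFST} found
a general setting for the relationship between $L_\CC(E)$ and $C^*(E)$. For a Hausdorff ample
groupoid $G$, the locally constant functions in $C_c(G)$ form an algebra $A(G)$, now called the
\emph{Steinberg algebra} of $G$. It is shown in \cite{CFST} that $A(G)$ is dense in the full
groupoid $C^*$-algebra $C^*(G)$, that it satisfies analogues of the uniqueness theorems for graph
$C^*$-algebras, and that Leavitt path algebras and Kumjian-Pask algebras are special cases. One of
the stated purposes of \cite{CFST} was to shed light on the way algebra and analysis interact in this
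subject, and more matching theorems soon followed (see, for example, \cite{BCFS, ClarkSims}). The
question of Abrams and Tomforde makes sense in this setting:
\begin{quote}
\emph{if $A(G) \cong A(H)$, must $C^*(G) \cong C^*(H)$?}
\end{quote}
Again the answer is yes for $*$-isomorphisms. So a counterexample has to involve an isomorphism
that cannot be corrected to respect the involutions.

In this paper we answer the question. We prove that
\begin{enumerate}
\item there are finitely presented groups whose complex group algebras are Morita equivalent and
    whose full $C^*$-algebras are not (Theorem~\ref{thm:groups});
\item there are Hausdorff ample groupoids $G$ and $H$ with compact unit spaces such that $A(G)$
    and $A(H)$ are isomorphic finitely presented algebras, and $C^*(G)$ is not Morita equivalent
    to $C^*(H)$ (Theorem~\ref{thm:main}); and
\item the answer is nevertheless yes for a large class of groupoids with simple classifiable
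    $C^*$-algebras (Theorem~\ref{thm:positive}).
\end{enumerate}
Our main result is~(2). A small modification, which gives up finite presentation, makes the reduced
$C^*$-algebras differ as well (Corollary~\ref{cor:reduced}). The groupoids in~(2) are neither
amenable nor effective. We do not settle the question for amenable groupoids, or for simple Steinberg
algebras outside the class in~(3).

The source of our isomorphism is Katz's middle convolution \cite{Katz}. It was put in linear-algebraic
form by Dettweiler and Reiter \cite{DR}, and Crawley-Boevey and Shaw \cite{CBS} showed that it
gives equivalences between the module categories of multiplicative preprojective algebras. For
special parameters these algebras are Morita equivalent to twisted group algebras of orbifold
groups (compare \cite{EOR}). Middle convolution preserves the existence of an invariant Hermitian
form, but it can change the signature \cite{DS}. We exhibit a chain of convolutions that starts at
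one twisted group algebra of a Fuchsian group and ends at a Galois conjugate of it. To see that the
corresponding $C^*$-algebras differ, we count the finite-dimensional irreducible representations
that are determined by their effect on $K_0$. A theorem of Belkale \cite{Belkale} shows that there
are finitely many of these, and a symmetry of order $31$ lets us compute their number modulo $31$.
An untwisted group algebra contains all the Galois conjugates of each of its blocks, so we use a
central product to pair up the blocks in two different ways.

The proof of~(3) is much shorter, because the hard work has been done by others. We combine a
theorem of Corti\~nas and Tartaglia \cite{CT} on algebraic $K$-theory with the classification of
simple nuclear $C^*$-algebras. Passing through $K$-theory and classification was already the
strategy of \cite{AT}.

\section{Preliminaries}\label{sec:prelims}

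All groupoids in this paper are second countable, locally compact and Hausdorff. Such a groupoid
$G$ is \emph{ample} if its source map is a local homeomorphism and its unit space $\go$ is totally
disconnected. It is \emph{minimal} if every orbit is dense, \emph{principal} if its isotropy is
$\go$, and \emph{effective} if the interior of its isotropy is $\go$. We write $A(G)$ for the
convolution $*$-algebra of locally constant, compactly supported functions from $G$ to $\CC$, and
$C^*(G)$ and $C^*_r(G)$ for the full and reduced $C^*$-algebras \cite{Renault}. A countable group
$\Sigma$ is an ample groupoid with one unit, and
\[
A(\Sigma \times G) = \CC\Sigma \otimes A(G)
\quad\text{and}\quad
C^*(\Sigma \times G) = C^*(\Sigma) \otimes_{\max} C^*(G).
\]
Morita equivalences of algebras are $\CC$-linear, so they are preserved by finite direct sums and
by tensor products. We write $\Kk$ for the compact operators on $\ell^2(\NN)$.

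\begin{notation}\label{ntn:R}
For $\omega \in \CC^\times$, let $R_\omega$ be the unital algebra with generators
$g_1, \dots, g_{31}$ and relations
\[
g_1^2 = \cdots = g_{31}^2 = 1 \quad\text{and}\quad g_1 g_2 \cdots g_{31} = \omega.
\]
A \emph{representation} of $R_\omega$ will always be finite dimensional, and it is \emph{unitary}
if each $g_i$ acts by a unitary operator. Since $31$ is odd, $g_i \mapsto -g_i$ defines an
isomorphism $R_\omega \cong R_{-\omega}$. For representations $\pi$ and $\pi'$ of $R_\omega$ we
define
\begin{equation}\label{eq:chi}
\chi(\pi, \pi') := \frac12\Big(\sum_{i=1}^{31} \tr\pi(g_i)\,\tr\pi'(g_i) - 27 \dim\pi\,\dim\pi'\Big).
\end{equation}
\end{notation}

The next lemma is Scott's inequality \cite{Scott}. We give the proof because we will use one of the
maps in it again.

\begin{lemma}\label{lem:scott}
Let $\pi$ and $\pi'$ be irreducible representations of $R_\omega$. Then $\chi(\pi,\pi) \le 2$, and
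if $\chi(\pi,\pi') > 0$, then $\pi \cong \pi'$.
\end{lemma}
\begin{proof}
Let $W$ be the space of linear maps from the space of $\pi$ to the space of $\pi'$, and define
$h_i \in \End(W)$ by $h_i(w) = \pi'(g_i) w \pi(g_i)^{-1}$. Then $h_1 \cdots h_{31} = 1$. Let
$W_i := (h_i - 1)W$, and define maps $\alpha : W \to \bigoplus_i W_i$ and
$\beta : \bigoplus_i W_i \to W$ by
\begin{equation}\label{eq:beta}
\alpha(w) = \big((h_i - 1)w\big)_i
\quad\text{and}\quad
\beta\big((w_i)_i\big) = \sum_i h_1 \cdots h_{i-1} w_i.
\end{equation}
The sum $\beta\alpha(w)$ telescopes to $0$. The kernel of $\alpha$ is $\Hom_{R_\omega}(\pi,\pi')$.
Since $h_1 \cdots h_{i-1} w_i - w_i \in \sum_{j<i} W_j$, the range of $\beta$ is $\sum_i W_i$. So
the cokernel of $\beta$ is dual to $\Hom_{R_\omega}(\pi',\pi)$. Each $h_i$ is an involution with
trace $\tr\pi(g_i)\tr\pi'(g_i)$, so $\dim W_i = \frac12(\dim W - \tr\pi(g_i)\tr\pi'(g_i))$. Hence
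\[
\chi(\pi,\pi') = 2\dim W - \sum_i \dim W_i
  \le \dim\Hom_{R_\omega}(\pi,\pi') + \dim\Hom_{R_\omega}(\pi',\pi),
\]
and both assertions follow from Schur's lemma.
\end{proof}

An irreducible representation $\pi$ of $R_\omega$ is \emph{rigid} if $\chi(\pi,\pi) = 2$. By
Lemma~\ref{lem:scott}, a rigid representation is determined among irreducible representations by
its dimension and the traces of the $\pi(g_i)$. Thus the matrices
$\omega^{-1}\pi(g_1), \pi(g_2), \dots, \pi(g_{31})$ are the local monodromies of an irreducible
rigid local system, in the sense of \cite{Katz}, on the sphere with $31$ punctures. The only deep
result that we need for Theorems \ref{thm:groups}~and~\ref{thm:main} is the following.

\begin{theorem}[Belkale \cite{Belkale}]\label{thm:belkale}
Fix positive integers $k$ and $m$. There is an upper bound for the ranks of the unitary irreducible
rigid local systems on the sphere with $k$ punctures whose local monodromies have orders
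dividing~$m$.
\end{theorem}

\begin{notation}
For $\omega$ with $\omega^{60} = 1$, let $N(\omega)$ be the number of equivalence classes of rigid
unitary representations of $R_\omega$. Theorem~\ref{thm:belkale} bounds their dimensions, and the
traces $\tr\pi(g_i)$ are integers of modulus at most $\dim\pi$. So $N(\omega)$ is finite.
\end{notation}

\section{Construction of the groupoids}\label{sec:construction}

\begin{dfn}\label{dfn:groups}
Let
\[
\Delta := \big\langle g_1, \dots, g_{31}, z \ \big|\ g_i^2 = 1,\ z g_i = g_i z,\ z^{60} = 1,\
   g_1 \cdots g_{31} = z \big\rangle.
\]
For $\lambda \in \{1, 49\}$, let $\Sigma_\lambda$ be the quotient of $\Delta \times \Delta$ by the
central subgroup generated by $(z^\lambda, z^{-1})$.
\end{dfn}

The groups $\Sigma_1$ and $\Sigma_{49}$ are finitely presented. Decomposing their group algebras
according to the eigenvalues of the central element $(z,1)$ gives
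\begin{equation}\label{eq:blocks}
\CC\Sigma_\lambda \cong \bigoplus_{\omega^{60} = 1} R_\omega \otimes R_{\omega^\lambda}.
\end{equation}
To compare these algebras we place the module categories of the $R_\omega$ in a larger family.

\begin{dfn}\label{dfn:C}
Let $\omega, t_1, \dots, t_{31} \in \CC^\times$. An object of the category
$\Cc(\omega; t_1, \dots, t_{31})$ consists of vector spaces $V, V_1, \dots, V_{31}$ of arbitrary
dimension and linear maps $a_i : V \to V_i$ and $b_i : V_i \to V$ such that
\begin{enumerate}\renewcommand{\theenumi}{C\arabic{enumi}}
\item\label{it:leg} $a_i b_i = t_i - 1$ for each $i$; and
\item\label{it:centre} $(1 + b_1 a_1) \cdots (1 + b_{31} a_{31}) = \omega$.
\end{enumerate}
A morphism is a family of linear maps that commutes with the $a_i$ and the $b_i$.
\end{dfn}

\begin{rmk}\label{rmk:split}
Let $Y$ be a vector space and let $\nu \in \CC^\times$. Suppose that $a : Y \to Z$ and
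$b : Z \to Y$ satisfy $ab = \nu$. Then $X := ba$ satisfies $X^2 = \nu X$. Conversely, every such
$X$ arises in this way, with $Z = XY$, $a = X$ and $b$ the inclusion. These constructions are
functorial, and are inverse to each other up to natural isomorphism.

So if $t_i \neq 1$, we may replace the triple $(V_i, a_i, b_i)$ in Definition~\ref{dfn:C} by the
single operator $g_i = 1 + b_i a_i$ on $V$, subject to $(g_i - 1)(g_i - t_i) = 0$. In particular,
$\Cc(\omega; -1, \dots, -1)$ is equivalent to the category of all left $R_\omega$-modules.
\end{rmk}

The equivalences in the next lemma are instances of the reflection functors of \cite{CBS}, and the
second is middle convolution. We give a direct proof. It rests on an identity of Killing and
Coxeter which is used in a similar way by Boalch \cite{Boalch}.

\begin{lemma}\label{lem:moves}
Up to $\CC$-linear equivalence, the category $\Cc(\omega; t_1, \dots, t_{31})$ is unchanged by each
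of the following moves:
\begin{enumerate}
\item for one index $i$, replace $t_i$ by $t_i^{-1}$ and $\omega$ by $\omega t_i^{-1}$;
\item replace every $t_i$ by $t_i \omega^{-1}$, and $\omega$ by $\omega^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $t_i = 1$, the move does nothing. Otherwise we use Remark~\ref{rmk:split} and replace $g_i$
by $t_i^{-1} g_i$.

(2) If $\omega = 1$, the move does nothing, so suppose that $\omega \neq 1$. Let
$Y := \bigoplus_i V_i$, and assemble the $a_i$ and $b_i$ into maps $a : V \to Y$ and $b : Y \to V$.
The block matrix $ab = (a_i b_j)$ has a unique expression as $L - U$ where $L$ is block lower
triangular, and $U$ is block upper triangular with identity operators on the diagonal.
Condition~(\ref{it:leg}) says that the diagonal blocks of $L$ are the scalars $t_i$. Since $1 - U$
is the strictly upper triangular part of $ab$,
\[
(1 + b_1 a_1) \cdots (1 + b_{31} a_{31})
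  = 1 + \sum_{i_1 < \cdots < i_n} b_{i_1} (a_{i_1} b_{i_2}) \cdots (a_{i_{n-1}} b_{i_n}) a_{i_n}
  = 1 + b U^{-1} a.
\]
Put $b' := bU^{-1}$. Then~(\ref{it:centre}) says that $b' a = \omega - 1$, and the equation
$ab = L - U$ says that $a b' = LU^{-1} - 1$. By Remark~\ref{rmk:split}, we may replace the triple
$(V, b', a)$ by the operator $LU^{-1} - 1$ on $Y$. So $\Cc(\omega; t_1, \dots, t_{31})$ is
equivalent to the category whose objects are spaces $V_1, \dots, V_{31}$ together with a block
lower triangular $L$ with diagonal $(t_i)$ and a block upper unitriangular $U$ such that
\[
(LU^{-1} - 1)(LU^{-1} - \omega) = 0.
\]
In this description, the required equivalence is $(L, U) \mapsto (\omega^{-1} L, U)$.
\end{proof}

\begin{rmk}\label{rmk:recover}
The object corresponding to a pair $(L,U)$ in this proof has $V = Y/\ker(L - U)$. The map $b$ is
the quotient map and $a$ is induced by $L - U$.
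\end{rmk}

\begin{prop}\label{prop:morita}
Suppose that $\omega^{60} = 1$. Then $R_\omega$ and $R_{\omega^{49}}$ are Morita equivalent.
\end{prop}
\begin{proof}
Write $[\omega; t, u]$ for the list of parameters that consists of $\omega$,
$t_1 = \cdots = t_4 = t$ and $t_5 = \cdots = t_{31} = u$. For $m \ge 0$ and
$\omega \in \CC^\times$, let
\[
p_m(\omega) := \big[\omega^{2m+1};\ -\omega^m,\ -\omega^{-m^2}\big].
\]
Move~(2) of Lemma~\ref{lem:moves} carries $p_m(\omega)$ to
$[\omega^{-2m-1}; -\omega^{-m-1}, -\omega^{-(m+1)^2}]$. Applying move~(1) for $i = 1, 2, 3, 4$ then
gives $p_{m+1}(\omega)$. Since $p_0(\omega) = [\omega; -1, -1]$, each $\Cc(p_m(\omega))$ is
equivalent to the category of $R_\omega$-modules.

Now suppose that $\omega^{60} = 1$. Then
$p_{12}(\omega) = [\omega^{25}; -\omega^{12}, -\omega^{36}]$. We apply move~(1) for all $31$
indices. Since $25 - 4 \cdot 12 - 27 \cdot 36 \equiv 25 \pmod{60}$, the result is
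\[
\big[-\omega^{25};\ -\omega^{-12},\ -\omega^{-36}\big].
\]
Modulo $60$ we have $49 \cdot 25 \equiv 25$, $49 \cdot 12 \equiv -12$ and
$49 \cdot 36 \equiv -36$, so this list is $p_{12}(-\omega^{49})$. Hence $R_\omega$ is Morita
equivalent to $R_{-\omega^{49}} \cong R_{\omega^{49}}$.
\end{proof}

Combining this with~\eqref{eq:blocks}, we obtain the following.

\begin{cor}\label{cor:morita}
The algebras $\CC\Sigma_1$ and $\CC\Sigma_{49}$ are Morita equivalent.
\end{cor}

We finish this section by turning the Morita equivalence into an isomorphism of unital Steinberg
algebras.

\begin{dfn}\label{dfn:groupoids}
Let $E$ be the graph with vertices $v$ and $w$, two loops at $v$, and one edge from $v$ to the sink
$w$ (we use the conventions of \cite{AAP}). Let $G_E$ be its boundary-path groupoid, and for
$\lambda \in \{1,49\}$ define $G_\lambda := \Sigma_\lambda \times G_E$.
\end{dfn}

The groupoid $G_E$ is ample with compact unit space, $A(G_E) \cong L_\CC(E)$ \cite{ClarkSims}, and
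$C^*(G_E) \cong C^*(E)$ \cite{Paterson}.

\begin{prop}\label{prop:iso}
The algebras $A(G_1)$ and $A(G_{49})$ are unital, finitely presented and isomorphic.
\end{prop}
\begin{proof}
We have $A(G_\lambda) \cong \CC\Sigma_\lambda \otimes L_\CC(E)$, and both factors are unital and
finitely presented. In the monoid of finitely generated projective $L_\CC(E)$-modules,
$[v] = 2[v] + [w]$ and $[1] = [v] + [w]$. Hence
\begin{equation}\label{eq:double}
2[1] = (2[v] + [w]) + [w] = [1].
\end{equation}
By Corollary~\ref{cor:morita} there is a finitely generated projective generator $P$ for the right
$\CC\Sigma_1$-modules whose endomorphism algebra is $\CC\Sigma_{49}$. Let $S := A(G_1)$ and
$Q := P \otimes L_\CC(E)$. Then $Q$ is a finitely generated projective generator over $S$, and
$\End_S(Q) \cong A(G_{49})$. Equation~\eqref{eq:double} gives $S \cong S \oplus S$ and
$Q \cong Q \oplus Q$. Each of $S$ and $Q$ is a direct summand of a power of the other, and so is a
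direct summand of the other. It follows that $Q \cong Q \oplus S \cong S$. Thus
$A(G_{49}) \cong \End_S(S) \cong A(G_1)$.
\end{proof}

\section{\texorpdfstring{$C^*(G_1)$}{C*(G1)} is not Morita equivalent to
\texorpdfstring{$C^*(G_{49})$}{C*(G49)}}\label{sec:different}

Our first goal is to show that $N(\omega)$ and $N(\omega^{49})$ can differ. We use the monodromy
representation of the Jordan-Pochhammer equation. Its signature is known (see \cite{Haraoka}), but
it is quick to compute in our coordinates.

\begin{lemma}\label{lem:sigma}
Suppose that $\omega^{30} = -1$. Then $R_\omega$ has a rigid representation $\sigma_\omega$ of
dimension $30$ with $\tr\sigma_\omega(g_i) = 28$ for all $i$. It is equivalent to a unitary
representation if and only if $\omega = e^{29\pi i/30}$ or $\omega = e^{31\pi i/30}$.
\end{lemma}
\begin{proof}
We have $\omega \neq \pm1$ and $(-\overline\omega)^{31} = \overline\omega$. So the data
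$V = V_i = \CC$, $b_i = 1$ and $a_i = -1 - \overline\omega$ define a simple object of
$\Cc(\overline\omega; -\overline\omega, \dots, -\overline\omega)$. Move~(2) of
Lemma~\ref{lem:moves} carries it to a simple object of $\Cc(\omega; -1, \dots, -1)$, that is, to an
irreducible representation $\sigma_\omega$ of $R_\omega$.

Let $(L,U)$ be the pair associated to the original object. The new pair is $(\omega L, U)$, and
$J := U - \omega L$ is the Hermitian $31 \times 31$ matrix whose entries are $2$ on the diagonal,
$1 + \overline\omega$ above it, and $1 + \omega$ below it. By Remark~\ref{rmk:recover},
$\sigma_\omega$ acts on $\CC^{31}/\ker J$ by
\[
\sigma_\omega(g_i)(x + \ker J) = x - (Jx)_i\, e_i + \ker J.
\]
Since $J_{ii} = 2$, this is a reflection, and it preserves the nondegenerate Hermitian form induced
by $J$. Every invariant Hermitian form is a real multiple of this one by Schur's lemma. So
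$\sigma_\omega$ is equivalent to a unitary representation if and only if $J \ge 0$.

Suppose that $\zeta^{31} = \omega$. Then
$(1 + \omega)\zeta^j = (1 + \overline\omega)\zeta^{j+31}$ for all $j$. Hence
$(\zeta^j)_{j=1}^{31}$ is an eigenvector for $J$ with eigenvalue
\[
2 + (1 + \overline\omega)\sum_{l=1}^{30} \zeta^l
  = \frac{(1 - \overline\omega)(\zeta + \omega)}{\zeta - 1}
  = \frac{2\sin(\phi/2)\cos\big((\psi - \phi)/2\big)}{\sin(\psi/2)},
\]
where $\omega = e^{i\phi}$ and $\zeta = e^{i\psi}$ with $\phi, \psi \in (0, 2\pi)$. These $31$
eigenvectors form a basis. The eigenvalue vanishes only for $\zeta = -\omega$, so
$\dim\sigma_\omega = 30$, and the reflections $\sigma_\omega(g_i)$ have trace $28$. Thus
$2\chi(\sigma_\omega, \sigma_\omega) = 31 \cdot 28^2 - 27 \cdot 30^2 = 4$, and $\sigma_\omega$ is
rigid.

Finally, $J \ge 0$ if and only if $|\psi - \phi| \le \pi$ for each of the angles
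$\psi = (\phi + 2\pi j)/31$, $0 \le j \le 30$. The extreme cases $j = 0$ and $j = 30$ show that this
holds exactly when $29\pi/30 \le \phi \le 31\pi/30$. The result follows because $\phi$ is an odd
multiple of $\pi/30$.
\end{proof}

\begin{prop}\label{prop:count}
Let $\omega_0 := e^{\pi i/30}$. Then $N(\omega_0) \equiv 1$ and $N(\omega_0^{49}) \equiv 0$ modulo
$31$.
\end{prop}
\begin{proof}
Suppose that $\omega^{30} = -1$. Since $g_1 \cdots g_{31}$ is a scalar, it is equal to
$g_2 \cdots g_{31} g_1$. So cyclic permutation of the generators is an automorphism of $R_\omega$.
This gives an action of $\ZZ/31\ZZ$ on the finite set of equivalence classes of rigid unitary
representations. As $31$ is prime, $N(\omega)$ is congruent to the number of fixed points. By
Lemma~\ref{lem:scott}, the class of $\pi$ is fixed if and only if $\tr\pi(g_i)$ is independent
of~$i$.

Let $\pi$ be a rigid representation of dimension $n$ with $\tr\pi(g_i) = x$ for all $i$. Then
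$31x^2 - 27n^2 = 4$, so $|x|/n > \sqrt{27/31}$. We also have $28/30 > \sqrt{27/31}$. So if $x > 0$,
then
\[
2\chi(\pi, \sigma_\omega) = 31 \cdot 28\, x - 27 \cdot 30\, n > 0,
\]
and $\pi \cong \sigma_\omega$ by Lemma~\ref{lem:scott}. If $x < 0$, the same argument shows that
$\pi$ corresponds to $\sigma_{-\omega}$ under the isomorphism $R_\omega \cong R_{-\omega}$. Hence
$N(\omega)$ is congruent to the number of $\nu \in \{\omega, -\omega\}$ for which $\sigma_\nu$ is
equivalent to a unitary representation.

The numbers $\pm\omega_0$ have arguments $\pi/30$ and $31\pi/30$, and the numbers
$\pm\omega_0^{49}$ have arguments $49\pi/30$ and $19\pi/30$. So the result follows from
Lemma~\ref{lem:sigma}.
\end{proof}

The definition of rigidity refers to the generators $g_i$. We now give a description that does not.

\begin{dfn}
Let $B$ be a unital $C^*$-algebra. A finite-dimensional irreducible representation $\pi$ of $B$
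induces a homomorphism $\pi_* : K_0(B) \to \ZZ$ which takes the class of a projection to the rank
of its image. We say that $\pi$ is \emph{$K$-rigid} if every finite-dimensional irreducible
representation $\pi'$ with $\pi'_* = \pi_*$ is equivalent to $\pi$. We write $\rho(B)$ for the
number of equivalence classes of $K$-rigid representations.
\end{dfn}

A Morita equivalence between unital $C^*$-algebras induces a bijection between their
finite-dimensional irreducible representations and an isomorphism between their $K_0$-groups, and
these are compatible with $\pi \mapsto \pi_*$. So $\rho$ is a Morita invariant.

The following deformation argument goes back to Weil \cite{Weil}.

\begin{lemma}\label{lem:deform}
Let $\pi$ be an irreducible unitary representation of $R_\omega$ that is not rigid. Then there is a
continuous path of irreducible unitary representations from $\pi$ to a representation that is not
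equivalent to $\pi$.
\end{lemma}
\begin{proof}
Let $n := \dim\pi$, and let $C_i \subseteq U(n)$ be the conjugacy class of $\pi(g_i)$. Right
translation identifies the tangent space of $C_i$ at $\pi(g_i)$ with
$(\Ad\pi(g_i) - 1)\mathfrak u(n)$. The proof of Lemma~\ref{lem:scott} shows that
$\sum_i \dim C_i = 2n^2 - \chi(\pi,\pi)$. The determinant is constant on each $C_i$, so
multiplication defines a smooth map
\[
\mu : C_1 \times \cdots \times C_{31} \to \omega\, SU(n),
\]
and the points of $\mu^{-1}(\omega)$ are unitary representations of $R_\omega$. The derivative of
$\mu$ at $\pi$ is given by the formula for $\beta$ in~\eqref{eq:beta} with $h_i = \Ad\pi(g_i)$. So
its range is $\sum_i (h_i - 1)\mathfrak u(n)$. This is the orthogonal complement in
$\mathfrak u(n)$ of the commutant of $\pi$, which is $\mathfrak{su}(n)$ because $\pi$ is
irreducible. Hence $\mu^{-1}(\omega)$ is, near $\pi$, a manifold of dimension
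\[
2n^2 - \chi(\pi,\pi) - (n^2 - 1) = n^2 + 1 - \chi(\pi,\pi) > n^2 - 1.
\]
The unitary representations on $\CC^n$ that are equivalent to $\pi$ form a single $U(n)$-orbit,
which has dimension $n^2 - 1$. Since irreducibility is an open condition, the result follows.
\end{proof}

\begin{prop}\label{prop:rho}
For $\lambda \in \{1,49\}$, we have
\[
\rho(C^*(\Sigma_\lambda)) = \sum_{\omega^{60} = 1} N(\omega) N(\omega^\lambda).
\]
\end{prop}
\begin{proof}
By~\eqref{eq:blocks}, the finite-dimensional irreducible representations of $C^*(\Sigma_\lambda)$
are the $\pi_1 \otimes \pi_2$ where $\pi_1$ and $\pi_2$ are irreducible unitary representations of
$R_\omega$ and $R_{\omega^\lambda}$ for some $\omega$. The class of $\pi_1 \otimes \pi_2$
determines $\omega$ and the classes of the $\pi_j$. So we must show that $\pi_1 \otimes \pi_2$ is
$K$-rigid if and only if both $\pi_j$ are rigid.

Homotopic representations induce the same map on $K_0$. So if one of the $\pi_j$ is not rigid, then
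Lemma~\ref{lem:deform} shows that $\pi_1 \otimes \pi_2$ is not $K$-rigid.

Now suppose that both $\pi_j$ are rigid, and that
$(\pi'_1 \otimes \pi'_2)_* = (\pi_1 \otimes \pi_2)_*$. Evaluating at the spectral projections of
$(z,1)$ shows that the two representations have the same $\omega$ and the same dimension. Thus the
ratios $d_j := \dim\pi'_j/\dim\pi_j$ satisfy $d_1 d_2 = 1$. Evaluating at the spectral projections
of the elements $(g_i, 1)$ and $(1, g_i)$ gives $\tr\pi'_j(g_i) = d_j \tr\pi_j(g_i)$ for all $i$
and $j$. So~\eqref{eq:chi} gives
\[
\chi(\pi'_j, \pi_j) = d_j\,\chi(\pi_j, \pi_j) = 2d_j > 0,
\]
and $\pi'_j \cong \pi_j$ by Lemma~\ref{lem:scott}.
\end{proof}

\begin{theorem}\label{thm:groups}
Let $\Sigma_1$ and $\Sigma_{49}$ be the finitely presented groups of Definition~\ref{dfn:groups}.
Then $\CC\Sigma_1$ and $\CC\Sigma_{49}$ are Morita equivalent, but
$\rho(C^*(\Sigma_1)) > \rho(C^*(\Sigma_{49}))$. In particular, $C^*(\Sigma_1)$ and
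$C^*(\Sigma_{49})$ are not Morita equivalent.
\end{theorem}
\begin{proof}
The first statement is Corollary~\ref{cor:morita}. The map $\omega \mapsto \omega^{49}$ permutes
the $60$th roots of unity, so Proposition~\ref{prop:rho} gives
\[
\rho(C^*(\Sigma_1)) - \rho(C^*(\Sigma_{49}))
  = \frac12 \sum_{\omega^{60} = 1} \big(N(\omega) - N(\omega^{49})\big)^2.
\]
This is positive by Proposition~\ref{prop:count}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $G_1$ and $G_{49}$ be the groupoids of Definition~\ref{dfn:groupoids}. They are Hausdorff and
ample with compact unit spaces, and $A(G_1)$ and $A(G_{49})$ are isomorphic finitely presented
complex algebras. The $C^*$-algebras $C^*(G_1)$ and $C^*(G_{49})$ are not Morita equivalent. In
particular, $A(G_1)$ and $A(G_{49})$ are not $*$-isomorphic.
\end{theorem}
\begin{proof}
The statement about the algebras is Proposition~\ref{prop:iso}. Let $\Tt := C^*(E)$. This is a
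primitive nuclear $C^*$-algebra. Its only nontrivial ideal is a copy of $\Kk$ in which $p_w$ is a
minimal projection, and $\Tt/\Kk \cong \Oo_2$. We have
$C^*(G_\lambda) \cong C^*(\Sigma_\lambda) \otimes \Tt$. So by Theorem~\ref{thm:groups} it suffices
to show that for a separable unital $C^*$-algebra $B$, the Morita equivalence class of
$B \otimes \Tt$ determines $\rho(B)$.

Since $\Tt$ is nuclear, the primitive quotients of $B \otimes \Tt$ are the algebras
$(B/P) \otimes \Tt$ and $(B/P) \otimes \Oo_2$, where $P$ is a primitive ideal of $B$. No algebra of
the second kind has a minimal projection, so none is Morita equivalent to $\Tt$. If
$(B/P) \otimes \Tt$ is Morita equivalent to $\Tt$, then its nontrivial ideal $(B/P) \otimes \Kk$ is
Morita equivalent to $\Kk$, and so $B/P$ is a matrix algebra. Hence the primitive quotients of
$B \otimes \Tt$ that are Morita equivalent to $\Tt$ are exactly the $\pi(B) \otimes \Tt$, where
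$\pi$ ranges over the classes of finite-dimensional irreducible representations of $B$.

For every $C^*$-algebra $D$ we have $K_*(D \otimes \Oo_2) = 0$, so $d \mapsto d \otimes p_w$
induces a natural isomorphism $K_0(D) \cong K_0(D \otimes \Tt)$. In particular,
$K_0(\pi(B) \otimes \Tt)$ is infinite cyclic, and it has a canonical generator: the class of a
minimal projection. With these identifications, the quotient map
$B \otimes \Tt \to \pi(B) \otimes \Tt$ induces $\pi_*$. So $\rho(B)$ is the number of homomorphisms
$K_0(B \otimes \Tt) \to \ZZ$ that are induced by exactly one primitive quotient Morita equivalent
to $\Tt$. This number is a Morita invariant of $B \otimes \Tt$.

The last statement follows because $C^*(G_\lambda)$ is the enveloping $C^*$-algebra of
$\CC\Sigma_\lambda \otimes L_\CC(E)$.
\end{proof}

For groupoids that are not effective, it is much easier to change the reduced $C^*$-algebra than
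the full one, since the reduced norm need not be preserved even by $*$-isomorphisms. We can
therefore change both at once.

\begin{cor}\label{cor:reduced}
There are ample groupoids $G$ and $H$ with compact unit spaces such that $A(G) \cong A(H)$, while
$C^*(G)$ is not Morita equivalent to $C^*(H)$ and $C^*_r(G)$ is not Morita equivalent to
$C^*_r(H)$.
\end{cor}
\begin{proof}
For $p \in \{2,3\}$, let $\Pi_p$ be the free product of $\bigoplus_\NN \ZZ/p\ZZ$ and $\ZZ$. The
Fourier transform identifies the group algebra of $\bigoplus_\NN \ZZ/p\ZZ$ with the algebra of
locally constant functions on the Cantor set. So $\CC\Pi_2 \cong \CC\Pi_3$, and the groupoids
$G := G_1 \sqcup \Pi_2$ and $H := G_{49} \sqcup \Pi_3$ have isomorphic Steinberg algebras.

By~\eqref{eq:double}, no $C^*$-completion of $A(G_\lambda)$ has a tracial state. The algebra
$C^*(\Pi_p)$ is residually finite dimensional \cite{EL}, so each of its nonzero direct summands has
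one. A Morita equivalence between $C^*(G)$ and $C^*(H)$ would therefore restrict to one between
$C^*(G_1)$ and $C^*(G_{49})$, which contradicts Theorem~\ref{thm:main}.

The algebra $C^*_r(\Pi_p)$ has a unique tracial state \cite{PS}. Pimsner's exact sequence
\cite{Pimsner} shows that its $K_0$-group is the image of that of
$C^*(\bigoplus_\NN \ZZ/p\ZZ)$. So $C^*_r(G)$ and $C^*_r(H)$ have unique tracial states, whose
ranges on $K_0$ are $\ZZ[1/2]$ and $\ZZ[1/3]$. A Morita equivalence would make these two groups
isomorphic.
\end{proof}

\section{The isomorphism theorem}\label{sec:positive}

The invariant $\rho$ depends on having many simple quotients. In this section we show that for many
groupoids with simple nuclear $C^*$-algebras, $A(G)$ does determine $C^*(G)$. As in \cite{CFST}, we
work with groupoids that are graded by a discrete group.

\begin{dfn}
Let $G$ be an ample groupoid, and let $c$ be a continuous cocycle from $G$ to a countable group
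$\Gamma$. The \emph{skew product} $G \times_c \Gamma$ is $G \times \Gamma$ with
$s(g,\gamma) = (s(g), \gamma)$ and $r(g,\gamma) = (r(g), c(g)\gamma)$. We say that $G$ is
\emph{Haagerup-graded} if we can choose $c$ so that $\Gamma$ has the Haagerup property and
$G \times_c \Gamma$ is an increasing union of compact open principal subgroupoids.
\end{dfn}

We use the following theorem of Corti\~nas and Tartaglia \cite{CT}. Let $\Gamma$ be a countable
group with the Haagerup property, let $I$ be a $\Gamma$-ring that satisfies excision in algebraic
$K$-theory (for example, one with local units), and let $B$ be a separable
$\Gamma$-$C^*$-algebra. Write $B^s$ for the $C^*$-tensor product of $B$ with $\Kk$, on which
$\Gamma$ acts trivially. Then the assembly map
\begin{equation}\label{eq:CT}
H^\Gamma_*\big(\underline{E}\Gamma, K(I \otimes_\ZZ B^s)\big)
  \to K_*\big((I \otimes_\ZZ B^s) \rtimes \Gamma\big)
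\end{equation}
for the family of finite subgroups is an isomorphism, and so is the comparison map
\begin{equation}\label{eq:CT2}
K_*(B^s \rtimes \Gamma) \to K^{\operatorname{top}}_*(B \rtimes_r \Gamma).
\end{equation}
Here and in the rest of this section, $K_*$ is algebraic $K$-theory, and undecorated tensor
products and crossed products are algebraic.

\begin{prop}\label{prop:Ktheory}
Let $G$ be a Haagerup-graded ample groupoid. Then the natural map
$K_i(M_\infty(A(G)) \otimes \Kk) \to K_i^{\operatorname{top}}(C^*_r(G))$ is an isomorphism for
$i = 0,1$.
\end{prop}
\begin{proof}
Replacing $\Gamma$ by $\Gamma \times \ZZ$, we may assume that $\Gamma$ is infinite. It acts on
$G \times_c \Gamma$ by right translation. Let $D := A(G \times_c \Gamma)$, let $I \subseteq D$ be
the ring of integer-valued functions, and let $B := C^*_r(G \times_c \Gamma)$. Then $I$ has local
units, and $I \otimes_\ZZ \Kk = D \otimes \Kk$.

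By hypothesis, every finite subset of $D$ generates a finite-dimensional $*$-subalgebra. So for
each finite subgroup $F$ of $\Gamma$, the algebra $D \rtimes F$ is an increasing union of
finite-dimensional $C^*$-algebras, and it is dense in $B \rtimes F$. Algebraic and topological
$K$-theory agree on stable $C^*$-algebras \cite{SW}. The first commutes with algebraic direct
limits and the second with $C^*$-direct limits. Hence the inclusion
$(D \otimes \Kk) \rtimes F \subseteq B^s \rtimes F$ induces an isomorphism on algebraic $K$-theory.

The space $\underline{E}\Gamma$ has finite stabilisers, so the inclusion
$D \otimes \Kk \subseteq B^s$ induces an isomorphism between the left-hand sides of~\eqref{eq:CT}
for the pairs $(I, \CC)$ and $(\ZZ, B)$. By \eqref{eq:CT}~and~\eqref{eq:CT2}, both maps in
\[
K_i\big((D \rtimes \Gamma) \otimes \Kk\big) \to K_i(B^s \rtimes \Gamma)
   \to K_i^{\operatorname{top}}(B \rtimes_r \Gamma)
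\]
are isomorphisms. The groupoid $(G \times_c \Gamma) \rtimes \Gamma$ is isomorphic to the product of
$G$ with the full equivalence relation on $\Gamma$. So $D \rtimes \Gamma \cong M_\infty(A(G))$ and
$B \rtimes_r \Gamma \cong C^*_r(G)^s$, compatibly with the inclusions.
\end{proof}

Below, $\mathcal Z$ denotes the Jiang-Su algebra.

\begin{theorem}\label{thm:positive}
Let $G$ and $H$ be minimal, effective, amenable, Haagerup-graded ample groupoids with compact unit
spaces and $\mathcal Z$-stable $C^*$-algebras. Suppose that either both groupoids are principal, or
$\go$ has no invariant probability measure. If $A(G)$ and $A(H)$ are isomorphic as rings, then
$C^*(G) \cong C^*(H)$.
\end{theorem}
\begin{proof}
By amenability, the full and reduced $C^*$-algebras coincide, are nuclear, and satisfy the UCT
\cite{Tu}. They are simple, and so are the Steinberg algebras \cite{BCFS}. Unital, simple,
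separable, nuclear, $\mathcal Z$-stable $C^*$-algebras that satisfy the UCT are classified by
$K_0$, the class of the unit, topological $K_1$, the simplex of tracial states, and the pairing of
tracial states with $K_0$ (see \cite{CGSTW} and the references there). So it suffices to match up
these invariants.

Let $\phi : A(G) \to A(H)$ be a ring isomorphism. The centres of these simple algebras are fields of
countable dimension over $\CC$, and so are equal to $\CC$. Every automorphism of the field $\CC$
acts on $A(H)$ through the values of functions. So we may assume that $\phi$ is linear. By
Proposition~\ref{prop:Ktheory}, $\phi$ induces isomorphisms
$\phi_i : K_i^{\operatorname{top}}(C^*(G)) \to K_i^{\operatorname{top}}(C^*(H))$, and $\phi_0$
preserves the class of the unit.

Let $\tau$ be a tracial state of $C^*(H)$. Every idempotent in $C^*(H)$ is similar to a projection,
so $\tau \circ \phi$ is a trace on $A(G)$ that is nonnegative on idempotents. Hence
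$U \mapsto \tau(\phi(1_U))$, for clopen $U \subseteq \go$, extends to an invariant probability
measure $m$. If there is no such measure, then neither $C^*$-algebra has a tracial state, and we
are done.

So suppose that $G$ and $H$ are principal. A compact open bisection of $G$ that does not meet $\go$
is a finite disjoint union of compact open bisections $U$ with $r(U) \cap s(U) = \emptyset$. So
every trace on $A(G)$ vanishes on its indicator function. Hence
$\tau(\phi(f)) = \int f|_{\go}\,dm$ for $f \in A(G)$, and $\tau \circ \phi$ extends to a tracial
state $\tau'$ of $C^*(G)$. The same argument applies to $\phi^{-1}$, so $\tau \mapsto \tau'$ is an
affine homeomorphism between the trace simplices.

It remains to compare the pairings. Let $\Bb$ be the closure of the graph of $\phi$ in
$C^*(G) \oplus C^*(H)$. This is a Banach algebra, and its coordinate projections $q_G$ and $q_H$
satisfy $\tau' \circ q_G = \tau \circ q_H$. The closure of the image of
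$M_\infty(A(G)) \otimes \Kk$ in the stabilisation of $C^*(G) \oplus C^*(H)$ is the closure of an
increasing union of matrix algebras over $\Bb$, so its $K_0$-group is $K_0(\Bb)$. Thus the two
isomorphisms used to define $\phi_0$ both factor through $K_0(\Bb)$. So for each
$x \in K_0(C^*(G))$ there is $y \in K_0(\Bb)$ with $(q_G)_*(y) = x$ and $(q_H)_*(y) = \phi_0(x)$.
Hence $\tau'_*(x) = \tau_*(\phi_0(x))$ as required.
\end{proof}

\begin{rmk}
Elek and Tim\'ar \cite{ET} have recently shown that a minimal, principal, amenable ample groupoid
over the Cantor set is either almost finite or purely infinite. Liu, Ma and Wu \cite{LMW} have shown
that a minimal amenable ample groupoid with compact unit space and no invariant probability measure
is purely infinite. Together with \cite{MW}, these results make the $\mathcal Z$-stability
hypothesis in Theorem~\ref{thm:positive} automatic when the unit spaces are Cantor sets.
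\end{rmk}

\begin{example}
Many familiar groupoids are Haagerup-graded. Let $X$ be a compact, metrisable, totally disconnected
space. Suppose that a countable group $\Gamma$ with the Haagerup property, such as an amenable
group or a free group, acts on $X$. The skew product of the transformation groupoid by its
canonical cocycle is the product of $X$ with the full equivalence relation on $\Gamma$. So the
transformation groupoid is Haagerup-graded.

Now suppose that $\NN^k$ acts on $X$ by local homeomorphisms $T^n$. The Deaconu-Renault groupoid
\[
G = \{(x, m - n, y) : m, n \in \NN^k \text{ and } T^m x = T^n y\}
\]
carries the cocycle $c(x,l,y) = l$. Its skew product is the increasing union, as $p \in \NN^k$
tends to infinity, of the compact open equivalence relations
\[
\big\{\big((x,m),(y,n)\big) : -p \le m, n \le p \text{ and } T^{p+m} x = T^{p+n} y\big\}.
\]
So $G$ is Haagerup-graded. This class contains the groupoids of finite $k$-graphs with no sources,
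and the second-countable groupoids in the final example of \cite{CFST}.
\end{example}

\end{document}
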